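\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\F}{\mathrm{F}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\pr}{pr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
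\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Lifting Morphisms of Hodge Type in Arbitrary Ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Under an infinitesimal Torelli assumption, we determine when a morphism between
the closed fibres of two smooth proper families lifts. The base is any complete
regular local ring with perfect residue field of characteristic $p$, and $p=2$ is
allowed. Over a $p$-adic discrete valuation ring of any ramification index $e$,
the morphism lifts if and only if it respects the lattices in $p$-adic \'etale
cohomology. Preserving the Hodge filtration suffices when $e<p-1$, and does not
suffice for any other $e$. This extends a theorem of Lyu and Pan on automorphisms
over the Witt vectors in odd characteristic.
\end{abstract}
\maketitle
\tableofcontents

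\section{Introduction}

Let $K$ be a complete discretely valued field of characteristic zero whose residue
field $k$ is perfect of characteristic $p>0$. Let $\pi$ be a uniformizer and $e$ the
absolute ramification index, and put $W=W(k)$ and $K_0=W[1/p]$. Let $X$ and $Y$ be
smooth proper $\OO_K$-schemes with special fibres $X_0$ and $Y_0$. Throughout,
the fibres of such families are geometrically connected, and $d=\dim X_0$.
A morphism $f_0\colon X_0\to Y_0$ acts on crystalline cohomology. It therefore acts on
the de Rham cohomology of the generic fibres through the Berthelot--Ogus
isomorphism $\Ho^m_{\cris}(X_0/W)\otimes_WK\simeq\Ho^m_{\DR}(X_K/K)$ of~\cite{BO83}.

\begin{defi}
The morphism $f_0$ is of \emph{$m$-Hodge type} if the resulting map
$\Ho^m_{\DR}(Y_K/K)\to\Ho^m_{\DR}(X_K/K)$ preserves the Hodge filtrations.
\end{defi}

When this holds for all $m$, the $p$-adic variational Hodge
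conjecture~\cite[Conjecture~9.2]{MP} predicts that the class of the graph of $f_0$
is algebraic on the generic fibre. To lift $f_0$ itself, one needs a hypothesis
in the spirit of Bloch's semi-regularity~\cite{Bloch}. It concerns the
infinitesimal Torelli map
\begin{equation}\label{eq:torelli}
\Ho^1(X_0,f_0^*T_{Y_0})\to\bigoplus_{i+j=m}
\Hom\bigl(\Ho^j(Y_0,\Omega^i_{Y_0}),\Ho^{j+1}(X_0,\Omega^{i-1}_{X_0})\bigr),
\quad \xi\mapsto\xi\cup-.
\end{equation}
Lyu and Pan~\cite[Theorem~1.6]{LP} proved that an automorphism of $m$-Hodge type
lifts when \eqref{eq:torelli} is injective. They assume that $\OO_K=W$, that $p>2$,
and that $X$ is projective with free Hodge cohomology and degenerate Hodge--de Rham
spectral sequence. In this paper we find the criterion that holds
without these assumptions.

To allow torsion, we test \eqref{eq:torelli} on \emph{liftable} Hodge classes.
These are the classes that come from the Nygaard filtration on the prismatic
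cohomology of the family (Definition~\ref{def:liftable}).

\begin{defi}\label{def:torelli}
The morphism $f_0$ is \emph{$m$-Torelli} if for every nonzero
$\xi\in\Ho^1(X_0,f_0^*T_{Y_0})$ there are an integer $i\ge1$ and liftable classes
\[
a\in\Ho^{m-i}(Y_0,\Omega^i_{Y_0}),\qquad
b\in\Ho^{d-m+i-1}(X_0,\Omega^{d-i+1}_{X_0})
\]
such that $(\xi\cup a)\cup b\ne0$ in $\Ho^d(X_0,\Omega^d_{X_0})$.
\end{defi}

Recall that $X_0$ is \emph{Mazur--Ogus} if $\sum_{i+j=n}h^j(X_0,\Omega^i_{X_0})$
equals the Betti number $b_n$ for every $n$. The assumptions of Lyu and Pan imply this.
If $X_0$ and $Y_0$ are Mazur--Ogus, then all classes are liftable, and
\emph{$m$-Torelli just means that \eqref{eq:torelli} is injective}
(Lemma~\ref{lem:MO}). Examples are homomorphisms of abelian varieties with $m=1$,
and isomorphisms of Mazur--Ogus varieties having trivial canonical bundle with $m=d$.

Let $T(X)$ be the image of $\Ho^m_{\et}(X_{\overline K},\Z_p)$ in
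$\Ho^m_{\cris}(X_0/W)\otimes_WB_{\cris}$ under the crystalline comparison
isomorphism. Our main result holds for every $p$ and every $e$.

\begin{theorem}\label{thm:lattice}
Suppose that $f_0$ is $m$-Torelli. Then $f_0$ lifts to an $\OO_K$-morphism
$X\to Y$ if and only if
\[
(f_0^*\otimes1)\bigl(T(Y)\bigr)\subseteq T(X).
\]
\end{theorem}

Any lift of an isomorphism is an isomorphism. The Hodge type condition is
equivalent to the displayed inclusion after inverting $p$. The next theorem says
how far it goes on its own.

\begin{theorem}\label{thm:hodge}
Suppose that $f_0$ is $m$-Torelli, and put $\nu=\lfloor e/(p-1)\rfloor$.
Then $f_0$ lifts over $\OO_K$ if and only if it is of $m$-Hodge type and lifts
modulo $\pi^{\nu+1}$. In particular, if $e<p-1$, then $f_0$ lifts if and only if it is
of $m$-Hodge type.
\end{theorem}

The case $e=1$, $p>2$ contains the theorem of Lyu and Pan. For larger $e$, the
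Hodge filtration leaves only a bounded ambiguity. By a \emph{lift} of $X_0$ we mean a
smooth proper $\OO_K$-scheme with an identification of its special fibre with $X_0$.

\begin{cor}\label{cor:finite}
Let $X_0$ be Mazur--Ogus, and suppose that \eqref{eq:torelli} is injective for the
identity of $X_0$. Let $s\ge0$ be the least integer with $p^s>em/(p-1)$, and put
$N=m(s+1)$. Let $X$ be a lift of $X_0$.
\begin{enumerate}
\item The lift $X$ is determined up to isomorphism by the lattice $T(X)$.
\item At most $p^{2Nb_m^2}$ isomorphism classes of lifts induce the same Hodge
filtration as $X$ on $\Ho^m_{\cris}(X_0/W)\otimes_WK$.
\item The automorphisms of $X_0$ that lift to $X$ form a subgroup of index at most
$p^{2Nb_m^2}$ in the group of automorphisms of $m$-Hodge type.
\item If $\Aut(X_K)$ acts faithfully on $\Ho^m_{\DR}(X_K/K)$, then $\Aut(X_0)$ acts
faithfully on $\Ho^m_{\cris}(X_0/W)$.
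\end{enumerate}
\end{cor}

Part (4) is a crystalline version of \cite[Corollary~5.2]{LP}, with no finiteness
assumption on $\Aut(X_0)$. The bound in Theorem~\ref{thm:hodge} is optimal for every
$e$, and the restriction to liftable classes cannot be omitted.

\begin{theorem}\label{thm:sharp}
Suppose that $k$ is algebraically closed.
\begin{enumerate}
\item For every $K$ with $e\ge p-1$ there are an abelian scheme $X/\OO_K$ and a
$1$-Torelli automorphism of $X_0$ which is of Hodge type in all degrees and lifts
modulo $\pi^\nu$, but does not lift to $X$.
\item Let $p\ge5$ and $m=p-2$. There are a smooth projective $X/W$ and an
automorphism $g_0$ of $X_0$ with the following properties. The map
\eqref{eq:torelli} is injective, and $g_0$ preserves the Hodge filtration of
$\Ho^m_{\DR}(X/W)$ and acts trivially on $\Ho^m_{\DR}(X/W)[1/p]$, but $g_0$ does not
lift to $X$.
\end{enumerate}
\end{theorem}

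We deduce Theorem~\ref{thm:lattice} from a result over more general bases.
Let $(R,\mm)$ be a complete regular local ring with residue field $k$. One can write
\[
R=\Sg/(E),\qquad \Sg=W[[u_1,\dots,u_r]],\qquad E(0)=p.
\]
Let $X$ and $Y$ be smooth and proper over $R$. Definition~\ref{def:torelli} still makes
sense. Write $\Delta(X)$ for prismatic cohomology over $\Sg$, and put
$Q=K_0[[u_1,\dots,u_r]]$. The action of $f_0$ has a unique Frobenius-equivariant
extension
\[
\hh\colon\Ho^m(\Delta(Y))\otimes_{\Sg}Q\to\Ho^m(\Delta(X))\otimes_{\Sg}Q .
\]
We say that $\hh$ is \emph{integral up to degree $n$} if, for all
$a\in\Ho^m(\Delta(Y))$ and $b\in\Ho^{2d-m}(\Delta(X))$, the Poincar\'e pairing
$\langle\hh(a),b\rangle\in Q$ has coefficients in $W$ in degrees $\le n$.
For Mazur--Ogus fibres the modules are free and the pairing is perfect, so this is
the same condition on the matrix entries of $\hh$.

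\begin{theorem}\label{thm:regular}
Suppose that $f_0$ is $m$-Torelli. For every $n\ge0$, the morphism $f_0$ lifts over
$R/\mm^{n+1}$ if and only if $\hh$ is integral up to degree $n$. It lifts to an
$R$-morphism $X\to Y$ if and only if $\hh$ is integral in all degrees.
\end{theorem}

Thus $\hh$ gives the exact order to which $f_0$ lifts. For $R=k[[t_1,\dots,t_r]]$
and Mazur--Ogus fibres, the theorem says that $f_0$ lifts if and only if $f_0^*$
extends to a Frobenius-equivariant map on the crystalline cohomology of the families.
This is the counterpart in characteristic $p$ of the theorem over
$\mathbb C[[t_1,\dots,t_r]]$ in \cite[Theorem~1.2]{LP}.

For homomorphisms of abelian schemes, Theorem~\ref{thm:lattice} follows from the theorems
of Serre--Tate and Tate~\cite{Tate}, and the Hodge criterion is due to Berthelot and
Ogus~\cite[\S3]{BO83}. Ogus~\cite{Ogus} proved the Hodge criterion for K3 surfaces over
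$W$. Its failure for $p$-divisible groups at $p=2$ is classical; see the count of lifts
in~\cite[Appendix~B]{Vasiu}. Particular lifts of K3 surfaces have been characterized by
their \'etale lattices by Taelman~\cite{Taelman} and by Bragg and Yang~\cite{BY}.
Moore~\cite{Moore} characterizes quasicanonical lifts of ordinary Calabi--Yau varieties
by rational $p$-adic Hodge theory when $e<p$. The results of~\cite{BEK,AMMN} lift
rational $K$-theory classes formally, but do not lift a given cycle.

Our use of the truncated prisms $\Sg/(u_1,\dots,u_r)^n$ follows Lau~\cite{Lau} and
Ito~\cite{Ito}. They develop Grothendieck--Messing theory over these rings for
$p$-divisible groups and for displays of minuscule type; see also~\cite{GM}.
Here the weights are arbitrary, and no $p$-divisible group is available. The new step is
Proposition~\ref{prop:key}, which reads the obstruction to lifting $f_0$ from the first
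non-integral term of $\hh$. Its proof compares prismatic cohomology with crystalline
cohomology for the \emph{trivial} divided powers on $\mm^n/\mm^{n+1}$. These exist even
when the ideals of $R$ have no suitable divided powers of their own.

Some Torelli hypothesis has to remain, as the hyperelliptic involution of a curve of
genus at least three shows. We do not treat singular bases. Nor do we prove the $p$-adic
variational Hodge conjecture for the graph of a morphism that fails to respect
the lattices.

\textbf{Organization.}
Section~\ref{sec:prism} recalls prismatic cohomology and constructs $\hh$.
Section~\ref{sec:obs} computes the obstruction in crystalline terms.
Section~\ref{sec:compare} compares the two theories and proves
Theorem~\ref{thm:regular}. Section~\ref{sec:lift} proves Theorems~\ref{thm:lattice}
and~\ref{thm:hodge} and Corollary~\ref{cor:finite}. The examples are in
Section~\ref{sec:examples}.

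\section{Frobenius on prismatic cohomology}\label{sec:prism}

Choose regular parameters of $R$ and map $u_1,\dots,u_r$ to them. The kernel of
$\Sg\to R$ is generated by a series $E$ with constant term $p$. Let $\varphi$ be the
Frobenius lift on $\Sg$ with $\varphi(u_i)=u_i^p$; it is finite and flat. Put
$\uu=(u_1,\dots,u_r)$ and
\[
R_n=R/\mm^{n+1},\qquad \Sg_n=\Sg/\uu^{n+1},\qquad Q_n=Q/\uu^{n+1}Q=\Sg_n[1/p].
\]
Then $(\Sg,(E))$ and $(\Sg_n,(E))$ are bounded prisms, and $\Sg_n/(E)=R_n$.
For an $R$-scheme $Z$ we write $Z_n=Z\otimes_RR_n$.

For a quasi-compact separated $R$-scheme $Z$, let $\Delta(Z)$ be the derived prismatic
cohomology of its $p$-adic completion relative to $(\Sg,(E))$. Put
$C(Z)=\varphi^*\Delta(Z)$, and let $\Phi\colon C(Z)\to\Delta(Z)$ be the linearized
Frobenius. Let $\N^i(Z)\to C(Z)$ be the Nygaard filtration, with $\N^i=C$ for $i\le0$.
Let $\dR(Z)$ be $p$-completed derived de Rham cohomology over $R$, with its Hodge
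filtration $\F^i$. Tensor products of complexes are derived. We use the following facts.

\begin{enumerate}
\item[(P1)] The algebra $\Delta(Z)$ is functorial in $Z$ and in the prism, and satisfies
base change and the K\"unneth formula. In particular, if $(P,(E))$ is a bounded prism
over $\Sg$, an $R$-algebra map $A\to P/(E)$ induces a Frobenius-equivariant map
$\Delta(\Spec A)\to P$, naturally in $P$. If $X$ is smooth and proper, then
$\Delta(X)$ is perfect, $C(X)\otimes_{\Sg}W\simeq\RG_{\cris}(X_0/W)$, and $\Phi$ has an
inverse up to $E^j$ on $\Ho^j$. See \cite[Theorem~1.8 and \S7]{BS} and \cite[\S4.1]{BL}.
\item[(P2)] The restriction of $\Phi$ to $\N^i(Z)$ factors through multiplication by
$E^i$ on $\Delta(Z)$. There is a natural isomorphism of algebras
$C(Z)\otimes_\Sg R\simeq\dR(Z)$, and there are exact triangles
\[
\N^{i-1}(Z)\xrightarrow{\ E\ }\N^i(Z)\to\F^i\dR(Z),
\]
compatible as $i$ varies. See \cite[\S15]{BS} and \cite[\S\S5.1--5.2]{BL}.
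\item[(P3)] If $X$ is smooth and proper of relative dimension $d$, Poincar\'e
duality~\cite{Tang} shows that $\Ho^{2d}(\Delta(X))$ is free of rank one, and that a
generator $\omega$ satisfies $\Phi(1\otimes\omega)=\varepsilon E^d\omega$ with
$\varepsilon\in\Sg^\times$.
\end{enumerate}
The generators $\omega$ and $1\otimes\omega$ define trace maps from $\Delta(X)$ and $C(X)$
to $\Sg[-2d]$. We write $\langle\ ,\ \rangle$ for the resulting pairings. We write $\int$
for the induced isomorphism $\Ho^{2d}_{\DR}(X/R)\simeq R$ and for its reductions.

\begin{defi}\label{def:liftable}
A class in $\Ho^j(X_0,\Omega^i_{X_0})$ is \emph{liftable} if it lies in the image of
\[
\Ho^{i+j}(\N^i(X))\to\Ho^{i+j}(X,\Omega^{\ge i}_{X/R})\to\Ho^j(X_0,\Omega^i_{X_0}).
\]
\end{defi}

The construction of $\hh$ is Dwork's trick; compare~\cite{Katz}.

\begin{lemma}\label{lem:dwork}
Let $X$ and $Y$ be smooth and proper over $R$.
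\begin{enumerate}
\item Each $\Ho^j(\Delta(X))\otimes_\Sg Q$ is free, of rank $b_j(X_0)$.
\item The map induced by $f_0$ modulo $\uu$ has a unique Frobenius-equivariant
extension $\hh$ over $Q$, and a unique such extension over each $Q_n$.
\item If $f\colon X_n\to Y_n$ lifts $f_0$, its action on prismatic cohomology relative to
$\Sg_n$ becomes $\hh\bmod\uu^{n+1}$ in degree $m$ after inverting $p$. In particular,
$\hh$ is integral up to degree $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $Q$ is flat over $\Sg$, and $E$ is a unit in $Q$. Hence
$M=\Ho^j(\Delta(X))\otimes Q$ satisfies $\varphi^*M\simeq M$, and every Fitting ideal $J$
of $M$ satisfies $\varphi(J)Q=J$. Since $\varphi$ multiplies the $\uu$-adic order by $p$,
the ideal $J$ is $0$ or $Q$. So $M$ is free. It follows that the cohomology of
$\Delta(X)\otimes Q$ commutes with base change, and the rank is given by (P1).

In terms of Frobenius matrices, equivariance reads
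$\hh=\Phi_X\varphi(\hh)\Phi_Y^{-1}$. The right side is a $\uu$-adic contraction on the
set of matrices with the prescribed constant term. This proves (2).

The first assertion of (3) follows from uniqueness. Hence $\langle\hh(a),b\rangle$
reduces modulo $\uu^{n+1}$ to $\langle f^*a,b\rangle$, which lies in $\Sg_n$.
\end{proof}

\begin{lemma}\label{lem:MO}
If $X_0$ is Mazur--Ogus, then the modules $\Ho^j(\Delta(X))$ are free and every Hodge
class of $X_0$ is liftable. If $Y_0$ is also Mazur--Ogus, then $f_0$ is $m$-Torelli
if and only if \eqref{eq:torelli} is injective.
\end{lemma}

\begin{proof}
The hypothesis gives $\dim\Ho^j_{\DR}(X_0/k)=b_j$. Thus a minimal free model of $C(X)$,
and hence of $\Delta(X)$, has rank $b_j$ in degree $j$. By
Lemma~\ref{lem:dwork}(1) its differentials vanish. So $\Ho^j(\Delta(X))$, $\Ho^j(C(X))$ and
$\Ho^j_{\DR}(X/R)$ are free of rank $b_j$. In total degree $j$, the generic Hodge numbers
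of $X/R$ add up to at least $b_j$, and they are bounded by those of $X_0$. They therefore
equal those of $X_0$. Consequently Hodge cohomology is free and commutes with base
change, and the Hodge--de Rham spectral sequence of $X/R$ degenerates. In particular,
the second map in Definition~\ref{def:liftable} is surjective.

We show by induction that $\Ho^*(\N^i(X))\to\Ho^*(C(X))$ is injective. If this holds for
$i-1$, then $E\colon\Ho^*(\N^{i-1})\to\Ho^*(\N^i)$ is injective, because $\Ho^*(C(X))$ is
free. So (P2) gives short exact sequences
\[
0\to\Ho^j(\N^{i-1}(X))\to\Ho^j(\N^i(X))\to\Ho^j(X,\Omega^{\ge i}_{X/R})\to0 .
\]
They map to the corresponding sequences for $i=0$, injectively on the outer terms and
hence on the middle terms. This completes the induction. The same sequences show that
the first map in Definition~\ref{def:liftable} is surjective. The last assertion
follows from Serre duality.
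\end{proof}

\section{Deformations of morphisms}\label{sec:obs}

Fix $n\ge1$ and let $I=\mm^n/\mm^{n+1}$ be the kernel of $R_n\to R_{n-1}$.
Since $I^2=0$, the rule $\gamma_j=0$ for $j\ge2$ defines a divided power structure
$\gamma$ on $I$, and $I^{[2]}=0$. In this section and the next, crystalline cohomology
over $R_n$ is taken relative to $(R_n,I,\gamma)$. We impose no compatibility with the
divided powers of $(p)$.

Let $f\colon X_{n-1}\to Y_{n-1}$ lift $f_0$. The obstruction to lifting $f$ over $R_n$
is a class
\[
\ob(f)\in\Ho^1(X_0,f_0^*T_{Y_0})\otimes_kI .
\]
The morphism $f$ also induces a crystalline pullback
$f^*_{\cris}\colon\Ho^m_{\DR}(Y_n/R_n)\to\Ho^m_{\DR}(X_n/R_n)$.
The next lemma extends \cite[Proposition~3.20 and Theorem~3.21]{BO83} and
\cite[Proposition~4.3]{LP} to a form that needs no degeneration. The \v Cech
construction is adapted from \cite[Lemma~4.4]{LP}.

\begin{lemma}\label{lem:obs}
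Let $a\in\Ho^m(Y_n,\Omega^{\ge i}_{Y_n/R_n})$ and
$b\in\Ho^{2d-m}(X_n,\Omega^{\ge d-i+1}_{X_n/R_n})$, where $i\ge1$. Let $a_0$ and $b_0$
be their images in the Hodge cohomology of the closed fibres. Then
\[
\int f^*_{\cris}(a)\cup b=\pm\int(\ob(f)\cup a_0)\cup b_0\ \in I .
\]
\end{lemma}

\begin{proof}
All differential forms are relative to $R_n$. Let $D$ be the divided power envelope,
compatible with $\gamma$, of the graph $X_{n-1}\hookrightarrow X_n\times_{R_n}Y_n$.
The projections give maps
\[
f^{-1}\Omega^\bullet_{Y_n}\xrightarrow{\ \pr_Y^*\ }\Omega^\bullet_D
\xleftarrow{\ \pr_X^*\ }\Omega^\bullet_{X_n}.
\]
By \cite[Theorem~7.1]{BO78}, the second is a quasi-isomorphism and
$f^*_{\cris}=(\pr_X^*)^{-1}\pr_Y^*$.

Choose a finite affine cover $\{U_\alpha\}$ of $X_n$ and local lifts
$f_\alpha\colon U_\alpha\to Y_n$ of $f$. The graph of $f_\alpha$ defines a divided power
morphism $s_\alpha\colon U_\alpha\to D$, which is a section of $\pr_X$. On overlaps,
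$\partial=s_\beta^*-s_\alpha^*$ is a derivation $\OO_D\to I\OO_{X_n}$. Let $x$ be in the
divided power ideal of $D$, and let $j\ge2$. Both $\partial(\gamma_j(x))$ and
$\gamma_{j-1}(x)\partial(x)$ vanish, since $I^{[2]}=0$. Hence $\partial$ is a divided
power derivation, and it comes from a linear map
$\theta_{\alpha\beta}\colon\Omega^1_D\to I\OO_{X_n}$.

Contract with $\theta_{\alpha\beta}$ and pull back the remaining factors along
$s_\alpha$. This gives maps
$\iota_{\alpha\beta}\colon\Omega^q_D\to I\Omega^{q-1}_{X_n}$. Since $I^2=0$, the section
used for pulling back is immaterial, so the $\iota_{\alpha\beta}$ form a cocycle. Moreover
\[
s_\beta^*-s_\alpha^*=d\iota_{\alpha\beta}+\iota_{\alpha\beta}d,
\]
because both sides are derivations along $s_\alpha^*$ that commute with $d$ and agree on
functions. Therefore
$\eta\mapsto\bigl((s_\alpha^*\eta),(\iota_{\alpha\beta}\eta),0,\dots\bigr)$ is a chain map
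from $\Omega^\bullet_D$ to the total \v Cech complex of $\Omega^\bullet_{X_n}$.
Its composite with $\pr_X^*$ is the augmentation. So its composite with $\pr_Y^*$
represents $f^*_{\cris}$.

Restrict this composite to $\Omega^{\ge i}_{Y_n}$ and project to $\Omega^{<i}_{X_n}$.
The only surviving component is $\iota_{\alpha\beta}\pr_Y^*$ on $\Omega^i_{Y_n}$. It takes
values in $I\otimes_k\Omega^{i-1}_{X_0}$ and depends only on the restriction of the form to
$Y_0$. The cocycle $(\theta_{\alpha\beta}\pr_Y^*)$ represents $\ob(f)$. Hence the image of
$f^*_{\cris}(a)$ in $\Ho^m(X_n,\Omega^{<i}_{X_n})$ is that of $\pm\ob(f)\cup a_0$.
Finally, cup product with $b$ factors through $\Omega^{<i}_{X_n}$, since $\Omega^q_{X_n}=0$
for $q>d$.
\end{proof}

\section{Divided powers and prismatic cohomology}\label{sec:compare}

Keep $n$, $I$ and $\gamma$ as above. Put $A=R_{n-1}$ and $B=C(\Spec A)$.
We construct two maps from $\Ho^0(B)$ to $R_n$ and show that they agree.

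\subsection{A finite prism}
By (P1) there is a map $\Delta(\Spec A)\to\Sg_{n-1}$. Since
$\varphi(\uu^n)\subseteq\uu^{n+1}$, Frobenius induces a map
$\varphi\colon\Sg_{n-1}\to\Sg_n$. Linearizing the composite gives a map of $\Sg$-algebras
\[
\psi\colon\Ho^0(B)\to\Sg_n .
\]

\begin{lemma}\label{lem:psi}
The map $\psi$ sends the image of $\Ho^0(\N^2(\Spec A))$ into $E\Sg_n$.
\end{lemma}

\begin{proof}
We allow one denominator in the top degree, and set
\[
\Lambda=\Sg_n+p^{-1}\uu^n\Sg_n\subseteq Q_n .
\]
The ideal $\uu^nQ_n$ has square zero and is killed by $\varphi$. So $\Lambda$ is a
$\varphi$-stable subring, finite free over $W$. For $x\in\Sg_n$ and
$y\in p^{-1}\uu^n\Sg_n$ we have
\[
\varphi(x+y)-(x+y)^p=\varphi(x)-x^p-px^{p-1}y\in p\Lambda .
\]
Thus $\Lambda$ is a $\delta$-ring. The element $E$ is a unit in $Q_n$, so it is a
nonzerodivisor in $\Lambda$, and $\Lambda/(E)$ has finite length. Hence $(\Lambda,(E))$ is a
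bounded prism. As $E$ acts on $\uu^nQ_n$ by multiplication by $p$, we obtain
\begin{equation}\label{eq:Lambda}
\uu^n\Sg_n\subseteq E\Lambda\subseteq\Sg_n .
\end{equation}

The first inclusion gives a map $A\to\Lambda/(E)$, and so a map
$\rho\colon\Delta(\Spec A)\to\Lambda$. Discarding the terms of degree $n$ is a map of
prisms $\Lambda\to\Sg_{n-1}$, and the Frobenius of $\Lambda$ factors as
\[
\Lambda\to\Sg_{n-1}\xrightarrow{\ \varphi\ }\Sg_n\subseteq\Lambda .
\]
By naturality and Frobenius equivariance of $\rho$, we have $\psi=\rho\circ\Phi$ on
$\Ho^0(B)$. By (P2), the image of $\Ho^0(\N^2)$ under $\psi$ lies in $E^2\Lambda$.
The second inclusion in \eqref{eq:Lambda} gives $E^2\Lambda\subseteq E\Sg_n$.
\end{proof}

\subsection{The crystalline specialization}
For an $R$-scheme $Z$, let $\mathcal J$ be the divided power ideal on the crystalline site
of $Z_{n-1}/R_n$. If $Z$ is smooth, \cite[Theorem~7.2]{BO78} computes the cohomology of
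$\mathcal J^{[i]}$ by the complex with terms $I^{[i-q]}\Omega^q_{Z_n/R_n}$. Reduction of
forms therefore gives a natural map of filtered algebras
\begin{equation}\label{eq:comp}
\F^i\dR(Z)\to\RG_{\cris}(Z_{n-1}/R_n,\mathcal J^{[i]}).
\end{equation}
On affine schemes, $\dR$ is the $p$-completed left Kan extension of its restriction to
polynomial algebras. The right side of \eqref{eq:comp} is a functor of all $R$-algebras,
with values in $p$-complete objects. So the map extends uniquely from polynomial
algebras to all affine $Z$, and then to all $Z$ by Zariski descent. By uniqueness, it is
still reduction of forms when $Z$ is smooth. Composing with (P2), we get natural maps of
algebras
\[
\kappa_Z\colon C(Z)\to\RG_{\cris}(Z_{n-1}/R_n).
\]
For $Z=\Spec A$ this gives a map of $\Sg$-algebras $\kappa\colon\Ho^0(B)\to R_n$.

\begin{lemma}\label{lem:equal}
The map $\kappa$ is the reduction of $\psi$ modulo $E$.
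\end{lemma}

\begin{proof}
For $Z=\Spec A$ and $i=2$, the right side of \eqref{eq:comp} is $I^{[2]}=0$. Hence
$\kappa$ kills the image of $\Ho^0(\N^2)$. So does $\psi\bmod E$, by Lemma~\ref{lem:psi}.
Both maps are $\Sg$-algebra maps. It thus suffices to show that
$\Sg\to\Ho^0(B/\N^2)$ is surjective.

By (P2) we have $B/\N^1\simeq\dR(\Spec A)/\F^1=A$, and there is an exact triangle
\[
B/\N^1\xrightarrow{\ E\ }B/\N^2\to\dR(\Spec A)/\F^2 .
\]
For a quotient $A=R/J$, the ring $\Ho^0(\dR(\Spec A)/\F^2)$ is $R/J^2$; it is the
extension of $A$ by $\Ho^{-1}(L_{A/R})=J/J^2$ \cite[VIII, \S2]{Illusie}. Therefore
$\Ho^0(B/\N^2)$ is generated over $\Sg$ by the classes of $1$ and $E$, as required.
\end{proof}

\subsection{The obstruction as a denominator}

\begin{prop}\label{prop:key}
Let $f\colon X_{n-1}\to Y_{n-1}$ lift $f_0$, and let $1\le i\le d+1$. Take
\[
a\in\Ho^m(\N^i(Y)),\qquad b\in\Ho^{2d-m}(\N^{d-i+1}(X)),
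\]
with Hodge classes $a_0$ and $b_0$, and write $\Phi(a)=E^ia'$ and
$\Phi(b)=E^{d-i+1}b'$. Then the class of $E\langle\hh(a'),b'\rangle$ in $Q_n$ lies in
$\Sg_n$, and its image in $R_n=\Sg_n/(E)$ is
\[
\pm\varepsilon\int(\ob(f)\cup a_0)\cup b_0 .
\]
\end{prop}

\begin{proof}
The K\"unneth formula gives $C(X_{n-1})=C(X)\otimes_\Sg B$. So the trace of $X$ induces a
map $\Ho^{2d}(C(X_{n-1}))\to\Ho^0(B)$. Restrict $a$ to $Y_{n-1}$ and $b$ to $X_{n-1}$, and let
$\beta\in\Ho^0(B)$ be the trace of $f^*a\cup b$.

We have $\RG_{\cris}(X_{n-1}/R_n)=C(X)\otimes_\Sg R_n$. Apply the naturality of
$\kappa_Z$ to $X_{n-1}\to X$ and to $X_{n-1}\to\Spec A$. By multiplicativity,
$\kappa_{X_{n-1}}$ is the identity of $C(X)$ tensored with $\kappa_{\Spec A}$.
Naturality for $f$ and Lemma~\ref{lem:obs} now give
\begin{equation}\label{eq:kappa}
\kappa(\beta)=\int f^*_{\cris}(\bar a)\cup\bar b=\pm\int(\ob(f)\cup a_0)\cup b_0,
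\end{equation}
where the bar denotes the de Rham class over $R_n$.

In the same way, base change along $\Delta(\Spec A)\to\Sg_{n-1}$ turns $f^*$ into the
action of $f$ on prismatic cohomology relative to $\Sg_{n-1}$.
By Lemma~\ref{lem:dwork}(3), this is $\hh\bmod\uu^n$ after inverting $p$.
Applying $\varphi\colon Q_{n-1}\to Q_n$, we find
\[
\psi(\beta)=\langle(\varphi^*\hh)(a),b\rangle\quad\text{in }Q_n .
\]
Now $\Phi$ is multiplicative and $\Phi\circ\varphi^*\hh=\hh\circ\Phi$. By (P3),
\[
\varepsilon E^d\langle(\varphi^*\hh)(a),b\rangle
=\langle\hh(\Phi a),\Phi b\rangle=E^{d+1}\langle\hh(a'),b'\rangle .
\]
Since $E$ is a unit in $Q_n$, we get
$E\langle\hh(a'),b'\rangle=\varepsilon\psi(\beta)\in\Sg_n$.
The proposition follows from Lemma~\ref{lem:equal} and \eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Necessity is Lemma~\ref{lem:dwork}(3). Suppose that $\hh$ is integral up to degree
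$n\ge1$, and let $f$ be any lift of $f_0$ over $R_{n-1}$. In Proposition~\ref{prop:key},
the class of $E\langle\hh(a'),b'\rangle$ then lies in $E\Sg_n$. Hence
$(\ob(f)\cup a_0)\cup b_0=0$ for all liftable classes $a_0$ and $b_0$ as in
Definition~\ref{def:torelli}. Expand $\ob(f)$ in a $k$-basis of $I$. The Torelli
hypothesis shows that each coefficient is zero, so $f$ lifts over $R_n$.

The first assertion follows by induction on $n$. If $\hh$ is integral in all degrees, the
induction produces a compatible system of lifts. This system algebraizes to an
$R$-morphism $X\to Y$ by \cite[Th\'eor\`eme~5.4.1]{EGA}.
\end{proof}

\section{\texorpdfstring{$p$}{p}-adic lifting of morphisms}\label{sec:lift}

Now let $R=\OO_K$ and $\Sg=W[[u]]$, with $u\mapsto\pi$. We take for $E$ the Eisenstein
polynomial of $\pi$, scaled to have constant term $p$. A compatible system $\pi^\flat$ of
$p$-power roots of $\pi$ gives a map $\Sg\to\Ainf$, $u\mapsto[\pi^\flat]$. Let $G_\infty$
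be the absolute Galois group of $K(\pi^{1/p^\infty})$.

By \cite[\S17]{BS} and \cite[Proposition~13.21 and \S14]{BMS}, the crystalline comparison
isomorphism is the composite, over $B_{\cris}$, of two isomorphisms
\begin{align}
\Ho^m(C(X))\otimes_\Sg\Ainf[1/\mu]&\simeq
\Ho^m_{\et}(X_{\overline K},\Z_p)\otimes_{\Z_p}\Ainf[1/\mu],\label{eq:etale}\\
\Ho^m(C(X))\otimes_\Sg B^+_{\cris}&\simeq
\Ho^m_{\cris}(X_0/W)\otimes_WB^+_{\cris}.\label{eq:cris}
\end{align}
Here $\mu\in\Ainf$ is the usual cyclotomic element. Both isomorphisms commute with Frobenius
and $G_\infty$. The second reduces to the isomorphism of (P1) along
$B^+_{\cris}\to W(\bar k)[1/p]$.

Let $\LL(X)$ be the double dual of $\Ho^m(\Delta(X))$. It is a finite free
Breuil--Kisin module, and the map $\Ho^m(\Delta(X))\to\LL(X)$ is an isomorphism after
inverting $p$ \cite[Proposition~4.3]{BMS}. By \eqref{eq:etale}, its \'etale realization is
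the $G_\infty$-representation $T(X)$. We use the theorem of Kisin that \'etale realization
is fully faithful from finite free Breuil--Kisin modules to $\Z_p$-representations of
$G_\infty$ \cite[Proposition~2.1.12]{Kisin}. We abbreviate $f_0^*\otimes1$ to $f_0^*$.

\begin{lemma}\label{lem:kisin}
Let $c\ge0$ be an integer.
\begin{enumerate}
\item If $p^cf_0^*T(Y)\subseteq T(X)$, then $p^c\hh$ maps $\LL(Y)$ into $\LL(X)$, and its
\'etale realization is $p^cf_0^*$.
\item Suppose that $f_0$ is of $m$-Hodge type. Then the hypothesis of {\rm(1)} holds for
large $c$, and it holds for every $c$ with $p^c\hh\,\LL(Y)\subseteq\LL(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the map $p^cf_0^*\colon T(Y)\to T(X)$ is Galois equivariant. By Kisin's theorem it
is the realization of a morphism $h\colon\LL(Y)\to\LL(X)$. Under \eqref{eq:cris}, the maps
$\varphi^*h\otimes1$ and $p^cf_0^*$ agree over $B_{\cris}$, and hence over $B^+_{\cris}$.
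Reducing along $B^+_{\cris}\to W(\bar k)[1/p]$ shows that $h$ and $p^c\hh$ have the same
constant term. By uniqueness, as in Lemma~\ref{lem:dwork}(2), they are equal.

In (2), $f_0^*$ is a morphism of filtered $\varphi$-modules, so it maps $T(Y)[1/p]$ into
$T(X)[1/p]$. This gives the first assertion. By (1) with a large exponent, the rational
\'etale realization of $\hh$ is $f_0^*$. This gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Necessity follows from functoriality of the comparison isomorphism. Conversely, if
$f_0^*T(Y)\subseteq T(X)$, then $\hh\,\LL(Y)\subseteq\LL(X)$ by Lemma~\ref{lem:kisin}(1).
For $b\in\Ho^{2d-m}(\Delta(X))$, the functional $\langle-,b\rangle$ extends to a map
$\LL(X)\to\Sg$. Hence $\hh$ is integral in all degrees, and Theorem~\ref{thm:regular} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hodge}]
Only sufficiency needs proof. Let $f$ be a lift of $f_0$ modulo $\pi^n$, where
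$n\ge\nu+1>e/(p-1)$. For $j\ge2$,
\[
v_\pi\bigl(\pi^{nj}/j!\bigr)\ge nj-\frac{e(j-1)}{p-1}>n .
\]
Thus $(\pi^n)\subset\OO_K$ has divided powers, and they induce the trivial structure
$\gamma$ on $(\pi^n)/(\pi^{n+1})$. So $f$ induces a map
\[
f^*\colon\Ho^m_{\DR}(Y/\OO_K)\to\Ho^m_{\DR}(X/\OO_K)
\]
which is compatible with $f^*_{\cris}$ modulo $\pi^{n+1}$. The Berthelot--Ogus
isomorphism \cite[\S2]{BO83} is obtained from an iterate of the relative Frobenius of the
reduction modulo $(p,\pi^n)$. It is therefore functorial for morphisms of these
reductions. Hence $f^*\otimes K$ is the map induced by $f_0$, and it preserves the
Hodge filtrations.

Let $a\in\Ho^m(Y,\Omega^{\ge i}_{Y/\OO_K})$ and
$b\in\Ho^{2d-m}(X,\Omega^{\ge d-i+1}_{X/\OO_K})$. Then $f^*a\cup b$ lies in $\F^{d+1}=0$ on
the generic fibre, so $\int f^*a\cup b=0$ in $\OO_K$. Lemma~\ref{lem:obs} gives
$(\ob(f)\cup a_0)\cup b_0=0$, and the Torelli hypothesis gives $\ob(f)=0$.
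We conclude by induction and algebraization.
\end{proof}

This last proof only needs the classes in Definition~\ref{def:torelli} to come from the
Hodge-filtered de Rham cohomology of $X$ and $Y$.

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
By Lemma~\ref{lem:MO}, every automorphism of $X_0$ is $m$-Torelli with respect to any two
lifts. Part (1) is Theorem~\ref{thm:lattice} for $f_0=\mathrm{id}$. An automorphism that is
trivial on $\Ho^m_{\cris}(X_0/W)$ preserves $T(X)$. It therefore lifts, and the lift acts
trivially on $\Ho^m_{\DR}(X_K/K)$. This gives (4).

For (2), let $Y$ be a lift with the same Hodge filtration as $X$, and take
$f_0=\mathrm{id}$. We bound the denominators of $\hh$; for estimates of this kind
see~\cite{Liu}. The modules $\Ho^m(\Delta(X))$ and $\Ho^m(\Delta(Y))$ are free. In bases,
the constant term of $\hh$ is integral, and
\begin{equation}\label{eq:recursion}
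E^m\hh=\Phi_X\,\varphi(\hh)\,\Psi_Y,
\end{equation}
where $\Phi_X$ and $\Psi_Y=E^m\Phi_Y^{-1}$ have entries in $\Sg$. By
Lemma~\ref{lem:kisin} there is a least $c\ge0$ such that $p^c\hh$ has entries in $\Sg$.
Suppose that $c>0$, and let $j$ be the $u$-adic order of the nonzero matrix
$p^c\hh\bmod p$. Comparing orders in \eqref{eq:recursion} gives $em+j\ge pj$. Thus
$j\le em/(p-1)<p^s$.

For a series or matrix $x=\sum x_lu^l$ over $K_0$, set
$w_n(x)=\min_{l<n}\bigl(v_p(x_l)+l/e\bigr)$. Then
\[
w_n(xy)\ge w_n(x)+w_n(y),\qquad w_{pn}(\varphi(x))\ge w_n(x),\qquad w_n(E^{-1})\ge-1 .
\]
The last inequality holds because $E/p$ has constant term $1$ and $w_n(E/p)\ge0$.
By \eqref{eq:recursion} we get $w_{pn}(\hh)\ge w_n(\hh)-m$. Since $w_1(\hh)\ge0$, it follows
that $w_{p^s}(\hh)\ge-ms$. The coefficient of $u^j$ in $\hh$ has valuation $-c$, so
$c\le ms+j/e\le N$.

By Lemma~\ref{lem:kisin}(2) and symmetry,
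$p^NT(X)\subseteq T(Y)\subseteq p^{-N}T(X)$. Such a lattice is determined by $b_m$
generators in a group of order $p^{2Nb_m}$. Together with (1), this proves (2).

Finally, the automorphisms of $m$-Hodge type act on the set counted in (2), by changing
the identification of the special fibre. The stabilizer of $X$ consists of those that
lift. This proves (3).
\end{proof}

\section{Failure of the Hodge criterion}\label{sec:examples}

In this section $k$ is algebraically closed.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
We first find an elliptic curve $\mathcal E/\OO_K$ with a point $P$ of order $p$ that is
zero modulo $\pi^\nu$. If $p-1$ divides $e$, then $K$ contains a primitive $p$-th root of
unity $\zeta$, and $v_\pi(\zeta-1)=\nu$. In this case take the canonical lift of an ordinary
elliptic curve, whose formal group is $\widehat{\mathbb G}_m$.

Otherwise $1\le\nu<e/(p-1)$. Consider the universal deformation of a supersingular elliptic
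curve. By Igusa's theorem \cite[\S12.4]{KM}, a lift $t$ of the Hasse invariant is a
coordinate on its base $W[[t]]$. So multiplication by $p$ on the formal group is
\[
[p](x)=pxU_0+tx^pU_1+x^{p^2}U_2,\qquad U_0,U_1,U_2\in W[[t,x]]^\times .
\]
For $x=\pi^\nu$, the equation $[p](x)=0$ becomes
\[
t=-\bigl(p\pi^{-\nu(p-1)}U_0+\pi^{\nu(p^2-p)}U_2\bigr)/U_1 .
\]
The right side is a power series in $t$ with all coefficients in $\pi\OO_K$. It therefore
has a fixed point $t\in\pi\OO_K$, which gives $(\mathcal E,P)$.

Let $\mathcal E'$ be the canonical lift of an ordinary elliptic curve, and let $P'$ be a
point of order $p$ on it with nonzero reduction. The point $(P,0,P')$ generates an \'etale
subgroup $H$ of $\mathcal A=\mathcal E\times\mathcal E\times\mathcal E'$. Let
$q\colon\mathcal A\to X=\mathcal A/H$ be the quotient, and let $\sigma$ exchange the first
two factors of $\mathcal A$. Modulo $\pi^\nu$, the involution $\sigma$ preserves $H$ and so
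descends to $X$. Let $g_0$ be the resulting automorphism of $X_0$. On the de Rham cohomology
of $X_K$ it acts as $(q^*)^{-1}\sigma^*q^*$, so it is of Hodge type in all degrees. It is
$1$-Torelli, since $X_0$ is an abelian variety.

Suppose that $g_0$ had a lift $g$. After a translation, $g$ is a homomorphism, and
$gq=q\sigma$ by rigidity. Then $(0,P,P')$ lies in $H$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
We multiply a quartic surface by a quotient of Godeaux--Serre type~\cite{Serre}, so that
the deformations of the quartic are detected only by torsion classes.

Let $G=\Z/p$ permute the coordinates of $\mathbb P^{p-1}$ cyclically. Over $k$ it acts
freely away from the point $(1:\dots:1)$. The invariant forms of degree $p$ include the norms
$\prod_{g\in G}g^*\ell$ of linear forms $\ell$, so they have no base point. Let $v$ be a
nonzero tangent vector at a point $x$ that is not fixed. Choose $\ell$ with $\ell(x)=0$,
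$d\ell(v)\ne0$ and $\ell(gx)\ne0$ for $g\neq1$. Its norm vanishes at $x$ and has nonzero
derivative along $v$. By the dimension count in Bertini's theorem, a general invariant
hypersurface of degree $p$ is smooth and misses the fixed point. Lift its equation to an
invariant form over $W$. This gives a smooth hypersurface $\widetilde Z$ with a free
$G$-action. Put $Z=\widetilde Z/G$, which has odd relative dimension $m=p-2\ge3$.

The canonical bundle of $\widetilde Z_0$ is trivial, and $G$ acts trivially on any line over
$k$. Hence the canonical bundle of $Z_0$ is trivial. Since
$\Ho^j(\widetilde Z_0,\OO)=0$ for $0<j<m$, the Hochschild--Serre spectral sequence gives
\[
\Ho^{m-2}(Z_0,\OO)=\Ho^{m-2}(G,k)\ne0 .
\]
On the other hand, the generic fibre of $Z$ has no cohomology in odd degrees below $m$, by
the Lefschetz theorem. Choose $M\ge1$ such that $p^M$ kills $\Ho^{m-2}_{\DR}(Z/W)$.

Let $V\subset\mathbb P^3_W$ be the quartic $x^4+y^4+z^4+w^4+p^Mx^2zw=0$. Let $\sigma_0$ be
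the automorphism of $V_0$ that exchanges $x$ and $y$. It lifts modulo $p^M$, and uniquely so,
because $\Ho^0(V_0,T_{V_0})=0$. The degree four part of the Jacobian ring
$k[x,y,z,w]/(x^3,y^3,z^3,w^3)$ injects into $\Ho^1(V_0,T_{V_0})$. The obstruction to lifting
modulo $p^{M+1}$ is, up to sign, the image of $x^2zw-y^2zw\neq0$. So $\sigma_0$ does not lift
to $V$.

Put $X=V\times_WZ$ and $g_0=\sigma_0\times\mathrm{id}$. A lift of $g_0$, restricted to the
fibre over a $W$-point of $Z$ and projected to $V$, would lift $\sigma_0$. Hence $g_0$ does
not lift. The filtered K\"unneth formula gives
\[
\Ho^m_{\DR}(X/W)=\bigoplus_{j=0,2,4}\Ho^j_{\DR}(V/W)\otimes_W\Ho^{m-j}_{\DR}(Z/W).
\]
The automorphism $g_0$ acts trivially on the summands with $j=0$ and $j=4$. The summand with
$j=2$ is killed by $p^M$. Its filtration is preserved, because $\sigma_0$ lifts modulo $p^M$.

It remains to check that \eqref{eq:torelli} is injective, which we may do for the identity of
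$X_0$. As $\Ho^0(V_0,T_{V_0})=\Ho^1(V_0,\OO)=0$, we have
\[
\Ho^1(X_0,T_{X_0})=\Ho^1(V_0,T_{V_0})\oplus\Ho^1(Z_0,T_{Z_0}).
\]
Let $\omega_V$ and $\omega_Z$ be nonzero volume forms, and let
$0\ne\eta\in\Ho^{m-2}(Z_0,\OO)$. A class $(\xi_V,\xi_Z)$ sends $\omega_Z$ to
$\xi_Z\cup\omega_Z$, and it sends $\omega_V\otimes\eta$ to
$(\xi_V\cup\omega_V)\otimes\eta$. Both $\omega_Z$ and $\omega_V\otimes\eta$ have total degree
$m$. Contraction with a volume form is an isomorphism of sheaves, so the two images vanish
only if $\xi_Z=0$ and $\xi_V=0$.
\end{proof}

\end{document}
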